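# Recurrence quantification of the logistic map at small thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The determinism and the diagonal line length entropy of a recurrence plot are commonly linked to the correlation entropy $K_2$. Marwan and Kraemer observed that this link fails even for the logistic map and asked why. We compute the limit of the whole line length distribution for long time series and small thresholds, at almost every chaotic parameter and for any delay embedding. The limit is an explicit series in the derivatives along the orbit of the critical point. Without embedding, both $K_2$ relations strictly overestimate the limits, and the error in the entropy is unbounded at the onset of chaos for every embedding. The limiting distribution is almost never geometric, although its tail decays at the rate of the Lyapunov exponent.

## 1 Introduction

A recurrence plot (RP) records when a trajectory returns close to its own earlier states [1]. Recurrence quantification analysis (RQA) condenses its diagonal lines into a few measures, among them the determinism $DET$, the mean line length $L$ and the line length entropy $ENTR$ [2,3]. Their interpretation rests largely on their connection to the correlation entropy $K_2$ [4].

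March et al. [5] assumed that the correlation sum decays exactly exponentially with the embedding dimension, at a rate $K=K_2$. Line lengths are then geometrically distributed, and

$$ENTR_{\rm theo}(K)=K\Big(\frac1\gamma-1\Big)-\ln\gamma,\qquad DET_{\rm theo}(K)=1-\gamma^2,\qquad \gamma=1-e^{-K}. \tag{1}$$

Marwan and Kraemer [3, Subsect. 3.4] tested the entropy relation on the logistic map, using the Lyapunov exponent for $K$. They found large deviations, especially for $K<0.3$. Neither smaller thresholds nor border corrections [6] removed them, and the explanation was left open for both relations.

Rigorous results cover neighbouring questions. Grendár et al. [7] proved strong laws at a fixed threshold, which express RQA measures through correlation integrals. Asymptotic determinism of interval maps was related to topological properties in [8,9]. For piecewise expanding maps, the probability that two close orbits remain close for another step is known from the extremal index [10,11]. That formula averages $1/|f'|$ against the squared invariant density.

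For the logistic map the squared density is not integrable. The density has square-root spikes along the critical orbit, which were bounded in [12,13] and described in detail for Misiurewicz and Benedicks–Carleson maps in [14,15]. For the fully chaotic map, the resulting logarithm in the correlation integral is classical [16].

Here we show that these spikes determine the diagonal line statistics completely at small thresholds, and we use this to answer the question of [3] for the logistic map. To our knowledge, Theorems 1–4 below are new. The proofs are given in the Appendix.

## 2 Diagonal lines and the critical orbit

### 2.1 Setting

Let $f(x)=rx(1-x)$ on $[0,1]$ with $3<r\le4$, and let $c=1/2$. The orbit of the critical value and the derivatives along it are

$$v_n=f^n(r/4),\qquad D_n=|(f^n)'(v_0)|,\qquad n\ge0 .$$

We call $r$ **summable** if $\sum_n D_n^{-1/2}<\infty$, and **chaotic** if $f$ has no attracting cycle. We use the following known facts.

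* **(F1)** For summable $r$ there is a unique absolutely continuous invariant probability measure $\mu$, and Lebesgue almost every orbit is equidistributed with respect to it. Its entropy equals its Lyapunov exponent $\lambda$ and is positive. The preimages of $c$ are dense [17–19].
* **(F2)** For almost every chaotic $r$, the sequence $D_n$ grows exponentially [20]. For almost every such $r$, moreover, $(v_n)$ is equidistributed with respect to $\mu$ and $n^{-1}\ln D_n\to\lambda$ [21].
* **(F3)** The topological entropy $h_{\rm top}$ is continuous and non-decreasing in $r$. It vanishes up to the Feigenbaum point $r_\infty=3.5699\ldots$, equals $\ln\frac{1+\sqrt5}2$ at $r=1+\sqrt8$, and equals $\ln2$ at $r=4$ [19,22].

Almost every chaotic parameter is therefore summable, and every summable parameter exceeds $r_\infty$. The critical orbit is finite for only countably many $r$.

Fix an embedding $\Phi(x)=(x,f^\tau x,\dots,f^{(m-1)\tau}x)$ and the maximum, Euclidean or Manhattan norm. The RP of an orbit $x_1,\dots,x_N$ is $R_{i,j}=\Theta(\varepsilon-\|\Phi(x_i)-\Phi(x_j)\|)$. We write $k=\ell_{\min}$ for the minimal line length and $p(\ell)$ for the fraction of lines of length $\ell$ among those of length at least $k$. Then $L$ and $ENTR$ are the mean and the Shannon entropy of $p$, and $DET$ is the fraction of recurrence points on these lines.

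The correlation integrals are

$$C_\ell(\varepsilon)=(\mu\times\mu)\{d_\ell(x,y)\le\varepsilon\},\qquad d_\ell(x,y)=\max_{0\le j<\ell}\|\Phi(f^jx)-\Phi(f^jy)\| .$$

The correlation entropy is $K_2=\lim_{\varepsilon\to0}\limsup_{\ell\to\infty}(-\ell^{-1}\ln C_\ell(\varepsilon))$. A partition into $Q$ sets of $d_\ell$-diameter at most $\varepsilon$ gives $C_\ell\ge1/Q$ by the Cauchy–Schwarz inequality, so $K_2\le h_{\rm top}$. Also $\lambda\le h_{\rm top}$. A statement about all $K\le h_{\rm top}$ thus covers both choices of $K$ in Eq. (1).

### 2.2 The small threshold limit

Put

$$a_n=\frac1{\|(\Phi\circ f^n)'(v_0)\|},$$

which is simply $1/D_n$ when $m=1$. If the critical orbit is infinite, define

$$\boxed{\ \kappa_\ell=\sum_{n=0}^\infty\min(a_n,a_{n+1},\dots,a_{n+\ell-1}).\ } \tag{2}$$

To include finite critical orbits, let $s_n=-\operatorname{sign}(f^n)'(v_0)$ and set

$$\kappa_\ell=\sum_z\frac{A_+(z)^2+A_-(z)^2}{M_\ell(z)},\qquad A_s(z)=\sum_{n:\,v_n=z,\ s_n=s}D_n^{-1/2},\qquad M_\ell(x)=\max_{0\le j<\ell}\|(\Phi\circ f^j)'(x)\| . \tag{3}$$

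Here $z$ runs over the distinct points $v_n$. If all $v_n$ are different, the chain rule reduces Eq. (3) to Eq. (2).

**Theorem 1.** *Let $r$ be summable. The limit $\rho_c=\lim_{t\to0}\mu(c-t,c+t)/(2t)$ exists and is positive and finite. For every $\ell\geq1$,*

$$C_\ell(\varepsilon)\sim\frac{2\rho_c^2}{r}\,\kappa_\ell\;\varepsilon\ln\frac1\varepsilon\qquad(\varepsilon\to0). \tag{4}$$

*For Lebesgue almost every initial point, the limits $\lim_{\varepsilon\to0}\lim_{N\to\infty}$ of $p$, $DET$, $L$ and $ENTR$ exist and equal*

$$p_0(\ell)=\frac{\kappa_\ell-2\kappa_{\ell+1}+\kappa_{\ell+2}}{\kappa_k-\kappa_{k+1}},\qquad DET_0=\frac{k\kappa_k-(k-1)\kappa_{k+1}}{\kappa_1},$$

$$L_0=k-1+\frac{\kappa_k}{\kappa_k-\kappa_{k+1}},\qquad ENTR_0=-\sum_{\ell\ge k}p_0(\ell)\ln p_0(\ell).$$

The mechanism is as follows. A spike $|x-v_n|^{-1/2}$ contributes of order $\varepsilon\ln(1/\varepsilon)$ to the recurrence rate, whereas a bounded part of the density contributes only $O(\varepsilon)$. Nearly all recurrences at small $\varepsilon$ therefore lie close to the early points of the critical orbit. Their line lengths reflect the stretching along this one orbit.

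Eq. (2) has a simple reading. For $t>0$, split the finite set $\{n\geq0:a_n>t\}$ into maximal runs of consecutive integers. Counting the runs of length $\ell$ and integrating over $t$ gives, with $a_{-1}=0$ and $x_+=\max(x,0)$,

$$\pi_\ell:=\kappa_\ell-2\kappa_{\ell+1}+\kappa_{\ell+2}=\sum_{n\ge0}\Big(\min_{n\le i<n+\ell}a_i-\max(a_{n-1},a_{n+\ell})\Big)_+ . \tag{5}$$

**Example.** At $r=4$ we have $v_0=1$ and $v_n=0$ for $n\ge1$. Moreover, $M_\ell(0)=M_\ell(1)=4^{\ell-1}\|\Phi'(0)\|$. For every embedding, $p_0$ is thus geometric with ratio $1/4$, whereas Eq. (1) with $K=\lambda=\ln2$ requires the ratio $1/2$. With $k=2$,

$$DET_0=\tfrac7{16}\ \text{ instead of }\ \tfrac34,\qquad ENTR_0=\tfrac43\ln4-\ln3\approx0.75\ \text{ instead of }\ 2\ln2\approx1.39 .$$

### 2.3 Failure of the $K_2$ relations

In the derivation of Eq. (1), the entropy includes lines of all lengths ($k=1$), and the determinism uses $k=2$ [3,5]. With these conventions, both relations fail at every summable parameter with infinite critical orbit, and always in the same direction.

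**Theorem 2.** *Let $r$ be summable with infinite critical orbit, let $m=1$, and put*

$$\Lambda=\frac{(r-1)^2}{(r-3)(r+1)} .$$

*For every $0<K\le h_{\rm top}$,*

$$L_0<\Lambda\le\frac1{1-e^{-K}},\qquad ENTR_0<ENTR_{\rm theo}(K)\qquad(k=1),$$

$$DET_0<1-\frac2{\Lambda(\Lambda+1)}<DET_{\rm theo}(K)\qquad(k=2).$$

*For these choices of $k$, we have $L_0<2.54$, $ENTR_0<1.71$ and $DET_0<0.78$ uniformly in $r$.*

In contrast, Eq. (1) predicts $ENTR\to\infty$ and $DET\to1$ as $K\to0$.

### 2.4 The onset of chaos

The entropy stays bounded near $r_\infty$ for every embedding and every minimal line length. This includes the choice $m=2$, $\ell_{\min}=2$ of [3].

**Theorem 3.** *Fix $m$, $\tau$, $k$ and the norm. Suppose that all periodic orbits at the parameter $r_*$ are hyperbolic repelling. Then $L_0$ and $ENTR_0$ are uniformly bounded over the summable parameters with infinite critical orbit in some neighbourhood of $r_*$. In particular, along such parameters,*

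$$\inf_{0<K\le h_{\rm top}}ENTR_{\rm theo}(K)-ENTR_0\longrightarrow\infty\qquad(r\downarrow r_\infty).$$

These parameters have positive measure in every interval $(r_\infty,r_\infty+\delta)$, by Jakobson's theorem at the band-merging points [23; 19, Ch. V]. The error of Eq. (1) is therefore unbounded in the weakly chaotic regime, which is where the largest deviations were reported in [3].

### 2.5 Long lines

One might hope that the geometric law behind Eq. (1) holds at least for long lines. Only the decay rate of the cumulative distribution survives.

**Theorem 4.** *For almost every chaotic $r$, and for every embedding, norm and $k$,*

$$\lim_{\ell\to\infty}\frac1\ell\ln\sum_{j\ge\ell}p_0(j)=-\lambda .$$

*However, $\ell^{-1}\ln p_0(\ell)\to-\infty$ along a set of lengths of positive lower density. Hence $p_0$ is not geometric on any tail.*

The limiting histogram resembles a comb. A line length is strongly suppressed whenever the critical orbit passes close to $c$ at the corresponding time.

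### 2.6 Speed of convergence

The limit can be approached very slowly. For $r=4$ and $m=1$ we find (Appendix A.7)

$$\frac{C_2(\varepsilon)}{C_1(\varepsilon)}=\frac14+\frac{\ln(3125/27)+o(1)}{4\,(1+\ln(4/\varepsilon))}. \tag{6}$$

Without the $o(1)$ term, the right side is $0.50$ at $\varepsilon=0.1$ and $0.35$ at $\varepsilon=10^{-4}$. March et al. [5] found good agreement with Eq. (1) at $r=4$ and $\varepsilon=0.1$. Eq. (6) suggests that this agreement is specific to moderate thresholds.

## 3 Perspectives for future research

Our results take $N\to\infty$ first and $\varepsilon\to0$ second. They are not a quantitative fit to the experiment in [3], which used $N=2{,}000$ and $\varepsilon=0.05$. Three questions remain:

(1) What is the term of order $\varepsilon$ in Eq. (4) for typical $r$?

(2) How fast may $\varepsilon$ decrease with $N$ while the limits in Theorem 1 remain valid?

(3) Is there an analogue for Hénon-type attractors, where folds take the place of the critical point?

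## 4 Conclusions

For the logistic map, longer time series and smaller thresholds cannot restore the $ENTR$–$K_2$ and $DET$–$K_2$ relations. The correlation entropy describes very long lines at a fixed threshold. By contrast, $DET$ and $ENTR$ are dominated by short lines, whose statistics at small thresholds are set by the critical orbit through Eq. (2). The Lyapunov exponent can still be read from the tail of the limiting cumulative distribution.

## A Appendix

In A.1–A.3, $r$ is summable and $C$ denotes constants that may depend on $r$, $\Phi$ and $\ell$. Lebesgue measure is written $|\cdot|$. We set

$$\sigma(z)=A_+(z)+A_-(z),\qquad\text{so that}\qquad\sum_z\sigma(z)=\sum_nD_n^{-1/2}<\infty .$$

Off the critical orbit, $\sigma=0$.

### A.1 Spikes of the invariant density

The two lemmas below are versions, under summability alone, of the spike descriptions in [12–15]. The use of the Schwarzian derivative and the uniform bound on preimages of neighbourhoods of $c$ follow the ideas of [13,17]. We include the proofs because we need exact amplitudes.

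**Lemma 1.** *The density of $\mu$ is $\sum_zU_z$, where each $U_z$ is locally Lipschitz on $\mathbb R\setminus\{z\}$ and*

$$0\le U_z(x)\le C\sigma(z)|x-z|^{-1/2},\qquad|U_z'(x)|\le C\sigma(z)|x-z|^{-3/2}\quad\text{a.e.} \tag{7}$$

*Proof.* **Decomposition.** Let $J$ be a maximal interval of monotonicity of $f^j$, and let $e$ be one of its endpoints. Write $a=f^j(e)$, and let $b$ be the other endpoint of $f^j(J)$. Let $g:(a,b)\to J$ be the inverse branch. Intervals are written without regard to orientation.

Let $\chi$ equal $1$ on the third of $(a,b)$ next to $a$, equal $0$ on the third next to $b$, and be linear in between. The two cutoffs belonging to $J$ add up to $1$. Hence the density of the image of Lebesgue measure under $f^j$ is the sum of the functions $\chi|g'|$, extended by zero, over all pairs $(J,e)$.

If $e\notin\{0,1\}$, then $f^{j-1-n}(e)=c$ for exactly one $n<j$, because $c$ is not periodic. In this case $a=v_n$. Let $F_{j,n}$ be the sum of the terms with this index $n$, and let $G_j$ be the sum of the two terms with $e\in\{0,1\}$.

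**Distortion.** Since $f$ has negative Schwarzian derivative, $w=|g'|^{-1/2}$ is positive and concave. Let $x$ satisfy $|x-a|\le\frac23|b-a|$. Concavity gives $w(x)\ge w(y)/3$ for $y\in(a,x)$, and also $|w'(x)|\le2w(x)/|x-a|$. Together with $|\chi'|\le2/|x-a|$, this yields

$$|g'(x)|\le\frac{9\,|g((a,x))|}{|x-a|},\qquad|(\chi|g'|)'(x)|\le\frac{6\,|g'(x)|}{|x-a|}. \tag{8}$$

Now let $e$ have index $n$. The map $f^n$ sends $f^{j-n}(J)$, an interval with endpoint $v_0$, diffeomorphically onto $(a,b)$. By the same concavity argument, its inverse has derivative at most $9/D_n$ in modulus on $(a,x)$. Since $v_0-f(y)=r(y-c)^2$, it follows that

$$g((a,x))\subset f^{-(j-1-n)}(c-\delta,c+\delta),\qquad\delta=3\sqrt{|x-v_n|/(rD_n)} .$$

For fixed $j$, $n$ and $x$, the intervals $g((a,x))$ are disjoint. Put $B_i=\sup_{\delta>0}|f^{-i}(c-\delta,c+\delta)|/\delta$. Summing Eq. (8) gives

$$F_{j,n}(x)\le\min\Big\{\frac9{|x-v_n|},\ \frac{27B_{j-1-n}}{\sqrt{rD_n|x-v_n|}}\Big\},\qquad G_j(x)\le\frac9x . \tag{9}$$

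The derivative of $F_{j,n}$ obeys the same bound multiplied by $6/|x-v_n|$.

**The $B_j$ are bounded.** For all $t>0$ and $z\ne c$,

$$\frac1{2t}\int_{c-t}^{c+t}\frac{dx}{\sqrt{|x-z|}}\le\frac3{\sqrt{|c-z|}},\qquad\text{and}\qquad D_n|c-v_n|=\frac{D_{n+1}}{2r}. \tag{10}$$

Choose $n_0$ with $230\sum_{n\ge n_0}D_{n+1}^{-1/2}\le\frac12$. Choose $\eta>0$ such that $0,v_0,\dots,v_{n_0-1}$ are at distance at least $2\eta$ from $c$.

For $t\le\eta$, integrate Eq. (9) over $(c-t,c+t)$. Use the first bound for $n<n_0$, and the second bound together with Eq. (10) for $n\ge n_0$. For $t>\eta$, use $|f^{-j}(\cdot)|\le1$. We obtain

$$B_j\le\frac{18(n_0+1)}\eta+\frac12\max_{i<j}B_i .$$

Since $B_0\le2$, induction gives $\sup_jB_j<\infty$.

**Passage to the limit.** By (F1), the Cesàro averages of the images of Lebesgue measure converge weakly to $\mu$. We have $\int G_j\to0$, because the two outermost intervals of monotonicity shrink to points.

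Set $F_{j,n}=0$ for $j\le n$. By the Arzelà–Ascoli theorem, there is a common subsequence along which the Cesàro averages in $j$ of $F_{j,n}$ converge, locally uniformly off $v_n$, to functions $F_n$. The bounds $CD_n^{-1/2}|x-v_n|^{-1/2}$ are summable in $L^1[0,1]$. By dominated convergence, $\mu$ has density $\sum_nF_n$. Put $U_z=\sum_{n:v_n=z}F_n$. ∎

**Lemma 2.** *The limit $\rho_c$ exists in $(0,\infty)$. For every point $z$ of the critical orbit and $s=\pm$,*

$$\lim_{t\downarrow0}\sqrt t\;U_z(z+st)=\alpha_s(z):=\rho_c\,r^{-1/2}A_s(z).$$

*Proof.* **The value at $c$.** By Eqs. (7) and (10), the mean of $U_z$ over $(c-t,c+t)$ is at most $C\sum_{n:v_n=z}D_{n+1}^{-1/2}$, uniformly in $t$. Dominated convergence gives $\rho_c=\sum_zU_z(c)<\infty$.

Some $U_z$ exceeds a constant $\delta>0$ on an open interval. By (F1), this interval contains a point $y$ with $f^j(y)=c$ for some $j$. As $|(f^j)'|\le4^j$, invariance gives $\mu(c-t,c+t)\ge2t\,4^{-j}\delta$ for small $t$. Thus $\rho_c>0$.

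**Mass near a point.** Fix any $y\in[0,1]$. For $z\ne y$, the integral of $U_z$ over $(y-t,y+t)$ is $O(t)$. It is also at most $C\sigma(z)\sqrt t$, uniformly in $z$. Dominated convergence gives

$$\sum_{z\ne y}\int_{y-t}^{y+t}U_z=o(\sqrt t),\qquad\limsup_{t\to0}\frac{\mu(y-t,y+t)}{\sqrt t}\le C\sigma(y). \tag{11}$$

Let $I_t=(z,z+st)$ and fix $j$. We have $\mu(I_t)=\mu(f^{-j}I_t)$. For small $t$, the set $f^{-j}I_t$ lies in disjoint small neighbourhoods of the finitely many points $y\in f^{-j}(z)$.

The points $y$ that are critical for $f^j$ form the sets $f^{-(j-1-n)}(c)$ with $n<j$ and $v_n=z$. For one such $n$, the corresponding part of $f^{-j}I_t$ is $f^{-(j-1-n)}V$, where $V$ is the part of $f^{-(n+1)}I_t$ near $c$. Its measure is therefore $\mu(V)$. Near $c$,

$$f^{n+1}(x)-v_n=s_n\,rD_n(x-c)^2(1+o(1)).$$

Hence $V$ is empty if $s_n\ne s$. Otherwise $\mu(V)\sim2\rho_c\sqrt{t/(rD_n)}$.

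By Eq. (11), the non-critical points $y$ contribute to $\limsup\mu(I_t)/\sqrt t$ at most

$$C\sum_y\sigma(y)\,|(f^j)'(y)|^{-1/2}\le C\sum_{n\ge j}D_n^{-1/2}.$$

Here we used $D_n|(f^j)'(v_n)|=D_{n+j}$. Letting $j\to\infty$ gives $\mu(I_t)/\sqrt t\to2\alpha_s(z)$. By Eq. (11), also $t^{-1/2}\int_{I_t}U_z\to2\alpha_s(z)$.

**Pointwise limit.** Consider $\varphi_t(u)=\sqrt t\,U_z(z+stu)$ for $u>0$. By Eq. (7), these functions are bounded by $Cu^{-1/2}$ and are locally Lipschitz uniformly in $t$. We have just shown that $\int_0^Y\varphi_t\to2\alpha_s(z)\sqrt Y$ for every $Y>0$. Every locally uniform limit point is therefore $\alpha_s(z)u^{-1/2}$. Evaluating at $u=1$ proves the claim. ∎

### A.2 The correlation integral

By Lemma 1, $C_\ell(\varepsilon)=\sum_{z,z'}I_{z,z'}(\varepsilon)$, where

$$I_{z,z'}(\varepsilon)=\iint_{d_\ell(x,y)\le\varepsilon}U_z(x)U_{z'}(y)\,dx\,dy .$$

Since $d_\ell(x,y)\ge|x-y|$, Eq. (7) gives

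$$I_{z,z'}(\varepsilon)\le C\sigma(z)\sigma(z')\,\varepsilon\int_0^1|x-z|^{-1/2}\max(\varepsilon,|x-z'|)^{-1/2}\,dx . \tag{12}$$

The part $|x-z|\le\varepsilon$ of this integral is at most $4$. The rest is at most $C\ln(1/\varepsilon)$ by the Cauchy–Schwarz inequality, uniformly in $z$ and $z'$. The ratios $I_{z,z'}/(\varepsilon\ln(1/\varepsilon))$ are thus dominated by the summable family $C\sigma(z)\sigma(z')$, and we may take limits term by term.

If $z\ne z'$, the integral in Eq. (12) stays bounded as $\varepsilon\to0$, so the term has limit zero.

Let $z=z'$, and fix a large $H$ and a small $\delta$. The regions $|x-z|\le H\varepsilon$ and $|x-z|\ge\delta$ contribute $O(\varepsilon)$. In the remaining region, $y$ lies on the same side $s$ of $z$ as $x$, and the ratio $|y-z|/|x-z|$ is within $1/H$ of $1$. Lemma 2 gives

$$U_z(x)U_z(y)=\frac{\alpha_s(z)^2+\theta_1}{|x-z|}.$$

Furthermore, $d_\ell(x,y)=M_\ell(x)|x-y|+O(|x-y|^2)$, where $M_\ell\ge1$ is continuous. The admissible $y$ therefore form a set of length $2\varepsilon(1+\theta_2)/M_\ell(z)$. The errors $\theta_1,\theta_2$ are uniformly small when $H$ is large and $\delta,\varepsilon$ are small.

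Integrate over $H\varepsilon<|x-z|<\delta$. Then let $\varepsilon\to0$, and afterwards $H\to\infty$ and $\delta\to0$. This gives

$$\frac{I_{z,z}(\varepsilon)}{\varepsilon\ln(1/\varepsilon)}\longrightarrow\frac{2\,(\alpha_+(z)^2+\alpha_-(z)^2)}{M_\ell(z)}.$$

Summing over $z$ proves Eq. (4).

### A.3 The RQA measures

The reduction to correlation integrals is that of [5,7]. Let $S_\ell$ be the number of positions in the RP at which $\ell$ consecutive diagonal recurrences start. Then:

* $S_\ell-S_{\ell+1}$ lines have length at least $\ell$;
* $S_\ell-2S_{\ell+1}+S_{\ell+2}$ lines have length exactly $\ell$;
* the lines of length at least $k$ contain $kS_k-(k-1)S_{k+1}$ points.

The boundary of $\{d_\ell\le\varepsilon\}$ lies in the zero sets of finitely many polynomials. None of them vanishes on $x=y$, so this boundary has measure zero. Along any equidistributed orbit, we therefore have $S_\ell/N^2\to C_\ell(\varepsilon)$ for all $\ell$ and $\varepsilon$.

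It follows that $C_\ell$, and hence $\kappa_\ell$, is convex and non-increasing in $\ell$. We have $\kappa_\ell>0$. Also $\kappa_\ell\to0$ by dominated convergence in Eq. (3), since $M_\ell(v_n)\ge D_{n+\ell-1}/D_n\to\infty$. Convexity then forces $\kappa_k>\kappa_{k+1}$.

The formulas for $p_0$, $DET_0$ and $L_0$ now follow from Eq. (4). Summation by parts shows that $p_0$ is a probability distribution with mean $L_0$.

For the entropy, use $-p\ln p\le2p\ln\ell+\ell^{-2}$. If a distribution on the positive integers has mean at most $M$, the lengths $\ell>Y\ge3$ contribute at most $(2M\ln Y+1)/Y$ to its entropy. Entropy is therefore continuous under pointwise convergence of distributions with bounded means.

The means are bounded in both limits. As $N\to\infty$, the empirical mean converges to $k-1+C_k/(C_k-C_{k+1})$. By Fatou's lemma, this number bounds the mean of the limiting distribution, and it converges to $L_0$ as $\varepsilon\to0$. This completes the proof of Theorem 1. ∎

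Only $O(N)$ lines touch the border, out of a number of order $N^2$. Discarding any of them, as the *dibo* and *kelo* corrections [6] do, leaves $p_0$ and $ENTR_0$ unchanged.

### A.4 Proof of Theorem 2

Put $b=r(r-2)/2$ and $y_n=|f'(v_n)|$. Since $r_\infty<r\le4$, we have $2.8<b\le4$. The identity $f'(f(x))=f'(x)^2/2-b$ gives

$$y_0=b,\qquad y_{n+1}=|b-y_n^2/2|,\qquad a_0=1,\qquad a_{n+1}=a_n/y_n .$$

We have $\Lambda=(2b+1)/(2b-3)\in[1.8,\,2.54)$. Put $\beta=b-\frac12=(\Lambda+1)/(\Lambda-1)$ and

$$W(y)=1+\min\Big(\Lambda,\frac{\Lambda+1}y\Big).$$

Then $W\le\Lambda+1$ everywhere, $W(y)\le\Lambda$ for $y\ge\beta$, and $W(b)<\Lambda$.

**A one-step inequality.** For $y>0$ and $y'=|b-y^2/2|$, we claim that

$$W(y)\ge1+\frac{W(y')}y-\Lambda\Big(\frac1y-1\Big)_+ . \tag{13}$$

Let $y_*=(\Lambda+1)/\Lambda\le14/9$. There are three cases.

* If $y\le1$, then $y'\ge\beta$. The right side is at most $1+\Lambda=W(y)$.
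* If $y\ge y_*$, the right side is at most $1+(\Lambda+1)/y=W(y)$.
* If $1<y<y_*$, we need $W(y')\le\Lambda y$. The function $1+(\Lambda+1)/(b-y^2/2)$ bounds $W(y')$ from above and is convex on $[1,y_*]$. At $y=1$ it equals $\Lambda$. At $y=y_*$ it is at most $\Lambda+1=\Lambda y_*$, because $y_*+y_*^2/2\le224/81<b$. Convexity gives the required bound.

**Mean line length and entropy.** By Eq. (2) and $a_n\to0$,

$$T:=\kappa_1-\kappa_2=\sum_{n\ge0}(a_n-a_{n+1})_+=1+\sum_{n\ge0}(a_{n+1}-a_n)_+ .$$

Multiply Eq. (13) at $y=y_n$ by $a_n$ and sum over $n$. The terms $a_nW(y_n)$ telescope, leaving $W(b)\ge\kappa_1-\Lambda(T-1)$. Since $W(b)<\Lambda$, we obtain $L_0=\kappa_1/T<\Lambda$.

Next we compare $\Lambda$ with $\gamma=1-e^{-K}$ using (F3). If $r\ge1+\sqrt8$, then $\Lambda\le2\le1/\gamma$. If $r<1+\sqrt8$, then $1/\gamma\ge(3+\sqrt5)/2>2.54>\Lambda$.

Among distributions on $\{1,2,\dots\}$ with mean $x$, the geometric one has the largest entropy, namely

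$$E(x)=x\ln x-(x-1)\ln(x-1).$$

This function is increasing, and $E(1/\gamma)=ENTR_{\rm theo}(K)$. Hence $ENTR_0\le E(L_0)<E(\Lambda)\le ENTR_{\rm theo}(K)$, and $E(2.54)<1.71$.

**Determinism.** For $k=2$ we have $DET_0=1-\pi_1/\kappa_1$. Suppose $a_n>a_{n-1}$, where $a_{-1}=0$. Then either $n=0$ or $y_{n-1}<1$, and in both cases $y_n\ge\beta$. Consequently,

$$a_n-\max(a_{n-1},a_{n+1})\ge\Big(1-\frac1\beta\Big)(a_n-a_{n-1})=\frac2{\Lambda+1}(a_n-a_{n-1}).$$

Summing and using Eq. (5) gives $\pi_1\ge2T/(\Lambda+1)$. Therefore

$$\frac{\pi_1}{\kappa_1}>\frac2{\Lambda(\Lambda+1)}>\frac1{\Lambda^2}\ge\gamma^2 .$$

Inserting $\Lambda<2.54$ gives $DET_0<0.78$. ∎

### A.5 Proof of Theorem 3

Put $b_n=\min(a_n,\dots,a_{n+k-1})=1/(D_nM_k(v_n))$. Then $\kappa_k=\sum_nb_n$, and since $b_n\to0$,

$$\kappa_k-\kappa_{k+1}=\sum_n(b_n-b_{n+1})_+\ge\frac12\sum_n|b_n-b_{n+1}| . \tag{14}$$

We have $b_n/b_{n+1}=\psi_r(v_n)$, where

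$$\psi_r(x)=|f'(x)|\,\frac{M_k(f(x))}{M_k(x)}$$

is jointly continuous in $(r,x)$.

At $r=r_*$, no orbit has $\psi_{r_*}=1$ at all of its points. Such an orbit would stay away from $c$, because $\psi_{r_*}(c)=0$. Its derivatives $|(f^j)'(x)|=M_k(x)/M_k(f^jx)$ would be bounded. This contradicts Mañé's theorem: when all cycles are hyperbolic repelling, derivatives grow exponentially along orbits that avoid a neighbourhood of $c$ [24].

By compactness and continuity, there are $J$ and $\eta>0$ with the following property. For all $r$ near $r_*$ and all $x$, some $j<J$ satisfies $|\psi_r(f^jx)-1|\ge\eta$.

For $x=v_n$, take the first such $j$. Then

$$b_{n+j}\ge(1+\eta)^{-J}b_n,\qquad|b_{n+j}-b_{n+j+1}|\ge\frac\eta{1+\eta}\,b_{n+j}.$$

It follows that

$$b_n\le\frac{(1+\eta)^{J+1}}\eta\sum_{j<J}|b_{n+j}-b_{n+j+1}| .$$

Summing over $n$ and using Eq. (14) gives

$$L_0-k+1=\frac{\kappa_k}{\kappa_k-\kappa_{k+1}}\le\frac{2J(1+\eta)^{J+1}}\eta .$$

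The bound on the entropy follows from $ENTR_0\le E(L_0-k+1)$.

At $r_\infty$, all cycles are hyperbolic repelling, since a non-repelling cycle would attract $c$ [19]. By (F3), $h_{\rm top}\to0$ as $r\downarrow r_\infty$. Finally, $ENTR_{\rm theo}(K)\to\infty$ as $K\to0$. ∎

### A.6 Proof of Theorem 4

Take $r$ as in (F2). The critical orbit is then infinite. Since $\|\Phi'\|$ is bounded above and below, $\ln a_n=-\lambda n+o(n)$.

The first identity in Eq. (14), applied with $\ell$ in place of $k$, and Eq. (2) give

$$\min(a_0,\dots,a_{\ell-1})\le\kappa_\ell-\kappa_{\ell+1}\le\sum_{n\ge\ell-1}a_n .$$

Both outer expressions equal $e^{-\lambda\ell+o(\ell)}$. This proves the first assertion.

Let $Z=\{\ell:a_\ell\ge a_{\ell-1}\}$. We have

$$\frac{a_\ell}{a_{\ell-1}}\ge\frac1{|f'(v_{\ell-1})|\,\max\|\Phi'\|},$$

so $\ell\in Z$ whenever $v_{\ell-1}$ lies in a certain fixed neighbourhood of $c$. This neighbourhood has positive measure because $\rho_c>0$. By equidistribution, $Z$ has positive lower density.

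For $\ell\in Z$, the term $n=0$ in Eq. (5) vanishes. A term with $n\ge1$ can be positive only if $a_{n+\ell-1}>a_{n-1}$. Fix $H>0$. Uniformly for $1\le n\le H\ell$, we have $\ln(a_{n+\ell-1}/a_{n-1})=-\lambda\ell+o(\ell)$, so all these terms vanish for large $\ell$. Thus

$$\pi_\ell\le\sum_{n>H\ell}a_n=e^{-H\lambda\ell+o(\ell)}\qquad(\ell\in Z).$$

As $H$ is arbitrary, the second assertion follows. ∎

### A.7 The next order at $r=4$

The invariant density is $\rho(x)=1/(\pi\sqrt{x(1-x)})$. With $\mathsf K$ the complete elliptic integral of the first kind as a function of the modulus,

$$\int\rho(x)\rho(x+t)\,dx=\frac4{\pi^2(1+t)}\,\mathsf K\Big(\frac{1-t}{1+t}\Big)=\frac2{\pi^2}\ln\frac4t+o(1)\qquad(t\downarrow0).$$

Hence

$$C_1(\varepsilon)=\frac{4\varepsilon}{\pi^2}\Big(1+\ln\frac4\varepsilon+o(1)\Big).$$

For $u=(x+y)/2$ we have exactly $d_2(x,y)=M(u)|x-y|$, where $M=\max(1,|f'|)\le4$. So $C_2(\varepsilon)-C_1(\varepsilon/4)$ is the measure of the set $\{\varepsilon/4<|x-y|\le\varepsilon/M(u)\}$.

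The function $1/M-1/4$ vanishes linearly at $0$ and $1$, which cancels the singularity of $\rho^2$. The midpoints within $\varepsilon$ of an endpoint contribute $O(\varepsilon^2)$. Dominated convergence on the remaining midpoints gives

$$\frac{C_2(\varepsilon)-C_1(\varepsilon/4)}{2\varepsilon}\to\int_0^1\rho^2\Big(\frac1M-\frac14\Big)du=\frac1{\pi^2}\Big(\int_0^{1/4}\frac{3\,dw}{1-w^2}+\int_{1/4}^1\frac{dw}{w(1+w)}\Big)=\frac{\frac32\ln\frac53+\ln\frac52}{\pi^2},$$

where $w=|1-2u|$. Thus $C_2(\varepsilon)=\pi^{-2}\varepsilon\,\big(1+\ln(4/\varepsilon)+\ln(3125/27)+o(1)\big)$, and Eq. (6) follows.
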